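\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

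\begin{document}

\title{Crouzeix's inequality in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A25, 47A13; Secondary 47A12, 47A56, 47A60, 32F45}
\keywords{Crouzeix's conjecture, joint numerical range, commuting operators, spectral set, complex geodesic, operator pencil}

\begin{abstract}
We determine how far Crouzeix's inequality extends to commuting tuples of Hilbert space operators. Call a holomorphic function of $d$ variables flat if its level sets are locally complex hyperplanes; for $d=1$ this is no restriction. We prove that $\norm{f(A)}\le2\sup_{W(A)}|f|$ for every commuting $d$-tuple $A$ and every flat $f$, where $W(A)$ is the joint numerical range. The constant $2$ is sharp and does not depend on $d$. Conversely, the powers of a function that is not flat satisfy no such inequality, with any constant. By Lempert's theorem, the inequality covers a left inverse of every complex geodesic of every bounded convex domain in $\C^d$; these functions take the place of the Riemann map. It also gives new $2$-spectral sets, in general not convex, for a single operator: the numerical range of a commuting pencil, and the range of the Rayleigh functional of an operator polynomial with commuting coefficients. The proof combines a uniformization of the space of level hyperplanes with a Gramian estimate that needs no normalization of the positive kernel.
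\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Spectral sets and commuting tuples}
Let $T$ be a bounded operator on a complex Hilbert space $H$. A compact set $S\subset\C$ containing $\sigma(T)$ is called \emph{$K$-spectral} for $T$ when $\norm{g(T)}\le K\max_S|g|$ for all rational $g$ without poles in $S$. Delyon and Delyon \cite{DD} discovered that the closure of the numerical range $W(T)=\{\ip x{Tx}:\norm x=1\}$ is $K$-spectral for some $K$. Crouzeix \cite{Cr04} conjectured the value $K=2$, known for a disk from \cite{OA}, and universal constants were found in \cite{Cr07,CP17}. The conjecture became a theorem in 2026, through the work of Jin \cite{Jin} and of Lorist and Schwenninger \cite{LS}; see also \cite{Luo}. Its matrix-valued form was then proved by OpenAI \cite{OAI,OAI2}. Putinar and Tsikalas \cite{PT} turned the argument of \cite{OAI} into a principle for reproducing kernel spaces on planar domains, and obtained from it sharp constants for the annulus, the strip and the quarter-plane. Other planar sets are treated in \cite{CG19,CG26}, and a version for uniform algebras in \cite{BOV}.

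This paper is about the corresponding question in several variables. A commuting tuple $A=(A_1,\dots,A_d)$ of bounded operators has a \emph{joint numerical range}
\[
W(A)=\big\{(\ip x{A_1x},\dots,\ip x{A_dx}):\ \norm x=1\big\}\subset\C^d .
\]
We write $\Sigma(A)$ for its closed convex hull. The operator $f(A)$ is defined for every $f$ holomorphic near $\Sigma(A)$ (Section~\ref{ssec:calc}), and one would like to bound it by the values of $f$ on $W(A)$.

For arbitrary $f$ this is impossible. The $2$-shift of Drury \cite{Dr78} and Arveson \cite{Ar98} has its joint numerical range in the closed unit ball, where $|2z_1z_2|\le1$, and yet the powers of $2A_1A_2$ are unbounded. The positive results known to us either concern contractions, as And\^o's theorem \cite{An63} does, or concern operators acting on different tensor factors \cite{CK20}. We ask for which functions Crouzeix's inequality does hold, and we give a complete answer.

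\subsection*{Flat functions}
A holomorphic function $f$ on an open subset of $\C^d$ is \emph{flat} if through each point $p$ there passes a complex affine hyperplane on which $f$ is constant near $p$. The hyperplane may turn as $p$ moves. Examples are $z_1/z_2$ and, more generally, any simple root $\zeta=f(z)$ of an equation
\[
a_0(\zeta)+a_1(\zeta)z_1+\dots+a_d(\zeta)z_d=0
\]
with holomorphic coefficients. If $f$ is flat, so is $g\circ f$ for every holomorphic $g$. In $\C$ the hyperplanes are the points, and all holomorphic functions are flat. So the case $d=1$ of the following theorem is the theorem of Jin and of Lorist and Schwenninger.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $A$ be a commuting $d$-tuple of bounded operators on a Hilbert space, and let $f$ be flat near $\Sigma(A)$. Then
\[
\norm{f(A)}\le2\sup_{z\in W(A)}|f(z)| .
\]
Equivalently, for every such $f$ the closure of $f(W(A))$ is a $2$-spectral set for $f(A)$.
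\end{theoremA}

The supremum is over $W(A)$ itself, which need not be convex. The constant cannot be lowered, even for the functions $f-c$, $c\in\C$, with one fixed nonconstant flat $f$ (Remark~\ref{rem:sharp}). Our second theorem shows that flatness is also necessary.

\begin{theoremB}[Theorem~\ref{thm:converse}]
For a holomorphic function $f$ on an open set $\Om\subseteq\C^d$, the following are equivalent.
\begin{enumerate}[(i)]
\item $f$ is flat.
\item $\norm{f(A)^n}\le2\sup_{W(A)}|f|^n$ for all $n\ge1$ and all commuting tuples $A$ with $\Sigma(A)\subset\Om$.
\item There is $K<\infty$ such that $\norm{f(A)^n}\le K\max_{\Sigma(A)}|f|^n$ for all $n\ge1$ and all commuting tuples of matrices $A$ with $\Sigma(A)\subset\Om$.
\end{enumerate}
\end{theoremB}

Thus an algebra of holomorphic functions obeys Crouzeix's inequality either with the constant $2$ or with no constant at all, and it obeys it exactly when all its members are flat.

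The proof of Theorem~A has two steps. The first is geometric. The level hyperplanes of a bounded nonconstant flat function on a convex domain form a Riemann surface, and this surface is a disk (Proposition~\ref{prop:unif}). The hyperplanes along a large circle in this disk avoid $\Sigma(A)$. From them we build a family of operators
\[
\psi(\zeta)(I-\bar\zeta T)\qquad(|\zeta|=1)
\]
with positive real part, where $\psi$ is holomorphic on the closed disk and commutes with $T$, and $f(A)$ is a function of $T$. The second step shows that such a family, whatever $\psi$ is, makes the closed disk $2$-spectral for $T$ (Theorem~\ref{thm:engine}).

The second step builds on Jin's proof \cite{Jin}. From there we take the weighted Gramian $\sum_n4^{-n}B^{*n}B^n$, the aim of bounding it by $2I$, and the idea of testing a positive kernel so that its unknown part cancels. That commutativity is the essential hypothesis is the lesson of \cite[Lemma~1]{LS}. These arguments, and that of \cite{BOV}, use a normalization which in one variable comes from Cauchy's formula. It is not available in several variables (Remark~\ref{rem:normal}). We avoid it by letting the weight of the Gramian vary and showing that a certain self-adjoint operator never becomes singular.

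\subsection*{Convex domains and complex geodesics}
For a planar convex domain, Crouzeix's inequality is a statement about the Riemann map. For a bounded convex domain $\Om\subset\C^d$, the role of the Riemann map and of its inverse is played by two objects of Lempert's theory \cite{Le81,Le82}. A \emph{complex geodesic} is a holomorphic map $\varphi$ of the unit disk $\D$ into $\Om$ that is isometric for the Poincar\'e and Carath\'eodory distances. A \emph{left inverse} of $\varphi$ is a holomorphic $F:\Om\to\D$ with $F\circ\varphi=\mathrm{id}$. Any two points of $\Om$ lie on a complex geodesic, and Lempert's left inverses have hyperplane sections as fibers. So flat functions are numerous enough to solve every two-point Carath\'eodory problem on $\Om$.

\begin{theoremC}[Corollary~\ref{cor:lempert}]
Every complex geodesic $\varphi$ of a bounded convex domain $\Om\subset\C^d$ has a left inverse $F$ such that
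\[
\norm{g(F(A))}\le2\sup_\D|g|
\]
for all bounded holomorphic $g$ on $\D$ and all commuting tuples $A$ with $\overline{W(A)}\subset\Om$. In particular, $\norm{g(T)}\le2\sup_\D|g|$ whenever $\sigma(T)\subset\D$ and $\overline{W(\varphi(T))}\subset\Om$.
\end{theoremC}

Lempert's theorem was first linked to operator theory by Agler \cite{Ag90}, who proved it by dilating commuting $2\times2$ matrices. Theorem~C goes in the other direction, and concerns operators on spaces of any dimension.

\subsection*{Pencils and operator polynomials}
Theorem~A has new consequences for a single operator, because one may choose the tuple in which to embed it.

\begin{theoremD}[Corollaries~\ref{cor:pencil} and~\ref{cor:poly}]
\leavevmode
\begin{enumerate}[(a)]
\item If $B$ commutes with $T$ and $0\notin\overline{W(B)}$, then the closure of
\[
W_B(T)=\Big\{\frac{\ip x{BTx}}{\ip x{Bx}}:\ x\ne0\Big\}
\]
is a $2$-spectral set for $T$.
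\item Let $L(\zeta)=\sum_{j=0}^m\zeta^jA_j$ have commuting coefficients, and let $G$ be a bounded Jordan domain with piecewise smooth boundary. Suppose that $0\notin\overline{W(L(\zeta))}$ for $\zeta\in\partial G$, and that $\ip x{L(\zeta)x}$ has exactly one zero $p(x)$ in $G$, counting multiplicity, for each unit vector $x$. Then there is an operator $T$ with $\sum_jA_jT^j=0$ for which the closure of $\{p(x):\norm x=1\}$ is a $2$-spectral set.
\end{enumerate}
\end{theoremD}

Crouzeix's inequality is the case $B=I$ of (a). In (b), the existence of the root $T$ belongs to the classical factorization theory of operator polynomials \cite{Ma88}, and the point is the estimate.

\subsection*{What is new}
As far as we know, the following have not appeared before:
\begin{enumerate}[(i)]
\item Theorem~A for $d\ge2$, apart from functions of one linear form, for which it reduces to the case $d=1$;
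\item the characterization in Theorem~B, which shows that every curved level set produces the phenomenon found by Drury and Arveson for $z_1z_2$;
\item Theorem~C for $d\ge2$, and the $2$-spectral sets of Theorem~D;
\item the estimate of Theorem~\ref{thm:engine} without a normalization of $\psi$.
\end{enumerate}
None of the proofs uses the one-variable theorem, which is proved again along the way.

\subsection*{Open questions}
All our bounds are for scalar functions, unlike those of \cite{OAI,OAI2,PT}. We do not know whether Theorem~A holds for matrix-valued functions of $f$, with the constant $2$ or with any other. The proof of Theorem~\ref{thm:engine} uses commutativity in a way that does not survive tensoring with matrices. For the same reason it does not answer the question in \cite{PT} on complete bounds for Faber $\rho$-dilations, and we do not address the questions raised there about sectors. We also do not know what replaces Theorem~D(b) when $G$ contains several zeros of $\ip x{L(\zeta)x}$.

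\subsection*{Organization}
Section~\ref{sec:setting} fixes the functional calculus and collects the basic facts on flat functions. Section~\ref{sec:engine} contains the operator estimate, and Section~\ref{sec:main} the uniformization and the proof of Theorem~A. Theorem~B is proved in Section~\ref{sec:converse}. Section~\ref{sec:examples} derives Theorems~C and~D and gives examples.

\section{Setting}\label{sec:setting}

\subsection{Conventions}
Hilbert spaces are complex and nonzero, $\ip xy$ is linear in $y$, and $\Rp Y=\frac12(Y+Y^*)$. We denote by $m$ the normalized arclength on $\T=\partial\D$. An operator $Y$ with $\Rp Y\ge\delta I$, $\delta>0$, is invertible, and $\Rp(Y^{-1})=(Y^{-1})^*(\Rp Y)Y^{-1}\ge\delta\norm Y^{-2}I$.

A \emph{hyperplane} in $\C^d$ is a set $\{a_0+a_1z_1+\dots+a_dz_d=0\}$ with $(a_1,\dots,a_d)\ne0$. We identify it with the point $[a_0:\dots:a_d]$ of the projective space $\PP^d$. The hyperplanes that meet a given compact set form a compact subset of $\PP^d$.

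\subsection{Holomorphic calculus}\label{ssec:calc}
Let $A$ be a commuting tuple in $\B(H)$, and let $\mathfrak A$ be the closed unital algebra it generates. If $\ell$ is an affine function on $\C^d$, then $\ell(W(A))=W(\ell(A))$. In particular, if $\Rp\ell\ge0$ on $W(A)$, then $\Rp\ell(A)\ge0$ and $\norm{e^{-\ell(A)}}\le1$. It follows that $\Rp\ell(\chi(A_1),\dots,\chi(A_d))\ge0$ for every character $\chi$ of $\mathfrak A$. Hence the joint spectrum of $A$ in $\mathfrak A$ lies in $\Sigma(A)$.

The holomorphic functional calculus of commutative Banach algebras \cite[Chapter~III]{Ga69} therefore gives a unital homomorphism $f\mapsto f(A)\in\mathfrak A$, defined on the functions holomorphic near $\Sigma(A)$, that sends $z_j$ to $A_j$. It is continuous for locally uniform convergence on any open set containing $\Sigma(A)$. On a convex domain every holomorphic function is a locally uniform limit of polynomials, so these properties determine $f(A)$ and show that the calculus is compatible with affine changes of variable. They also give $\sigma(f(A))\subseteq f(\Sigma(A))$, and $(g\circ f)(A)=g(f(A))$ if $g$ is rational without poles in $f(\Sigma(A))$, or holomorphic on a disk containing this set.

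\subsection{Level hyperplanes}

\begin{definition}
Let $f$ be holomorphic on a convex domain $\Om\subseteq\C^d$. A hyperplane $L$ is a \emph{level hyperplane} of $f$ if it meets $\Om$ and $f$ is constant on $L\cap\Om$.
\end{definition}

The set $L\cap\Om$ is connected. So, by the identity theorem, $f$ is flat on $\Om$ if and only if each point of $\Om$ lies on a level hyperplane.

\begin{lemma}\label{lem:level}
Let $f$ be holomorphic and nonconstant on a convex domain $\Om$.
\begin{enumerate}[(a)]
\item If $p_n\to p\in\Om$ and $L_n$ is a level hyperplane through $p_n$, then a subsequence of $(L_n)$ converges to a level hyperplane through $p$.
\item $f$ is flat if and only if $d^2f_p(v,v)=0$ whenever $df_p\ne0$ and $df_p(v)=0$.
\item If $f$ is flat, then each $p\in\Om$ lies on exactly one level hyperplane $\Lambda(p)$, and $\Lambda:\Om\to\PP^d$ is holomorphic.
\end{enumerate}
\end{lemma}

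\begin{proof}
(a) By compactness we may assume that $L_n$ converges to a hyperplane $L\ni p$. Each $q\in L\cap\Om$ is a limit of points $q_n\in L_n$, so $f(q)=\lim f(q_n)=\lim f(p_n)=f(p)$.

(b) A level hyperplane through a point $p$ with $df_p\ne0$ must be $p+\ker df_p$, so the condition is necessary. Assume that it holds, and let $df_p\ne0$. After a linear change of variable, the level set through $p$ is, near $p$, a graph $z_1=h(z')$. Differentiating $f(h(z'),z')=f(p)$ twice in a direction $v'$ gives
\[
\partial_1f\cdot d^2h(v',v')=-d^2f(v,v)=0,\qquad v=(dh(v'),v')\in\ker df .
\]
So $h$ is affine, and $p$ lies on a level hyperplane. Such points $p$ are dense in $\Om$, and (a) covers the others.

(c) Suppose that two different level hyperplanes pass through $p$. Choose $p_n\to p$ with $f(p_n)\ne f(p)$, and level hyperplanes $L_n\ni p_n$. By (a) we may assume that $L_n\to L\ni p$. One of the two given hyperplanes, say $L'$, differs from $L$, and so crosses it transversally at $p$. Then $L_n$ meets $L'\cap\Om$ for large $n$, which gives $f(p_n)=f(p)$, a contradiction.

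Uniqueness and (a) show that $\Lambda$ is continuous. Where $df_p\ne0$, we have $\Lambda(p)=p+\ker df_p$, which is holomorphic in $p$. By Riemann's extension theorem, applied in affine charts of $\PP^d$, $\Lambda$ is holomorphic on $\Om$.
\end{proof}

\begin{lemma}\label{lem:hull}
If $f$ is flat near $\Sigma(A)$, then $f(\Sigma(A))=\overline{f(W(A))}$.
\end{lemma}

\begin{proof}
Restrict $f$ to a convex neighborhood of $\Sigma(A)$. Let $p\in\Sigma(A)$, and let $\{\ell=0\}$ be a level hyperplane through $p$. By the Toeplitz--Hausdorff theorem, $\ell(W(A))=W(\ell(A))$ is convex, so $\ell(\Sigma(A))=\ell(\overline{W(A)})$. This set contains $\ell(p)=0$. Hence the hyperplane meets $\overline{W(A)}$, and $f(p)\in f(\overline{W(A)})=\overline{f(W(A))}$. The other inclusion is clear.
\end{proof}

\section{The Gramian theorem}\label{sec:engine}

\begin{theorem}\label{thm:engine}
Let $T\in\B(H)$ with $\sigma(T)\subset\D$. Let $\psi$ be a $\B(H)$-valued function, holomorphic near $\overline\D$, whose values are invertible and commute with $T$. Assume that, for some $\delta>0$,
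\begin{equation}\label{eq:hyp}
\Rp\big[\psi(\zeta)(I-\bar\zeta T)\big]\ge\delta I\qquad(\zeta\in\T).
\end{equation}
Then, for every holomorphic $g:\D\to\overline\D$, every $0<\gamma<1$ and every $x\in H$,
\begin{equation}\label{eq:gram}
\sum_{n\ge0}\gamma^{2n}\norm{g(T)^nx}^2\le\frac{\norm x^2}{1-\gamma}.
\end{equation}
In particular, $\norm{g(T)}\le2$.
\end{theorem}

\begin{proof}
For $\gamma=\frac12$, the first two terms of \eqref{eq:gram} give $\norm x^2+\frac14\norm{g(T)x}^2\le2\norm x^2$, which is the last assertion. By Carath\'eodory's theorem \cite[Theorem~I.2.1]{Gar}, $g$ is a locally uniform limit of finite Blaschke products, which can be taken nonconstant. The partial sums in \eqref{eq:gram} pass to the limit. So we may assume that $g$ is a nonconstant finite Blaschke product.

Put $B=g(T)$; its spectral radius is less than $1$. For $0\le\gamma<1$ let
\[
P_\gamma=\sum_{n\ge0}\gamma^{2n}B^{*n}B^n,\qquad\Delta_\gamma=I-(1-\gamma)P_\gamma .
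\]
We claim that $\Delta_\gamma$ is invertible for $0<\gamma<1$. This suffices. Indeed, the function $(1-\gamma)\norm{P_\gamma}$ is continuous on $[0,1)$ and equals $1-\gamma+O(\gamma^2)$ near $0$, so it is less than $1$ for small $\gamma>0$. Since $\norm{P_\gamma}\in\sigma(P_\gamma)$, the claim shows that it does not take the value $1$ on $(0,1)$. So it is less than $1$ there, and \eqref{eq:gram} follows.

To prove the claim, fix $\gamma$ and drop the subscripts. For $\zeta\in\T$ write $\omega=g(\zeta)\in\T$, and put
\[
r(\zeta)=\big[\psi(\zeta)(I-\bar\zeta T)\big]^{-1},\qquad V(\zeta)=(\omega-\gamma B)^{-1}(\omega-B).
\]
Both functions are continuous, with invertible values that commute with $B$. By \eqref{eq:hyp}, $\Rp r\ge\delta'I$ on $\T$ for some $\delta'>0$. Hence
\begin{equation}\label{eq:positive}
\Rp\int_\T V^*rV\,dm\ge cI\qquad\text{for some }c>0 .
\end{equation}

We compute this integral. Since $|\omega|=1$,
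\[
\gamma V^*=\gamma(I-\gamma\omega B^*)^{-1}(I-\omega B^*)=I-(1-\gamma)(I-\gamma\omega B^*)^{-1}.
\]
The Stein equation $P-\gamma^2B^*PB=I$ can be written as
\[
(I-\gamma\omega B^*)P+\gamma B^*P(\omega-\gamma B)=I .
\]
Multiply it on the left by $(I-\gamma\omega B^*)^{-1}$ and substitute in the previous formula:
\[
\gamma V^*=\Delta-\gamma(1-\gamma)(I-\gamma\omega B^*)^{-1}B^*P\,(\omega-\gamma B).
\]
As $r$ commutes with $B$, we have $(\omega-\gamma B)\,rV=r\,(\omega-B)$. Therefore
\begin{equation}\label{eq:identity}
\gamma V^*rV=\Delta\,rV-\gamma(1-\gamma)\big(I-\gamma g(\zeta)B^*\big)^{-1}B^*P\;r(\zeta)\big(g(\zeta)-B\big).
\end{equation}
In the last term, $(I-\gamma g(\zeta)B^*)^{-1}$ is holomorphic in $\zeta$ near $\overline\D$. Moreover, on $\T$,
\[
r(\zeta)\big(g(\zeta)-B\big)=\zeta\,\psi(\zeta)^{-1}\,g^{[1]}(\zeta,T),\qquad g^{[1]}(\zeta,z)=\frac{g(\zeta)-g(z)}{\zeta-z},
\]
and the right side is holomorphic near $\overline\D$ and vanishes at $\zeta=0$. So the last term of \eqref{eq:identity} has integral $0$ over $\T$, and
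\[
\gamma\int_\T V^*rV\,dm=\Delta\int_\T rV\,dm .
\]
The left side is invertible, by \eqref{eq:positive}. Hence $\Delta$ is surjective. Being self-adjoint, it is invertible.
\end{proof}

\begin{remark}\label{rem:normal}
With $r$ as in the proof and $M=\int_\T r\,dm$, Cauchy's formula gives
\[
\int_\T g^n\,(r+r^*)\,dm=g(T)^nM+E_n^*,\qquad E_n=\int_\T\bar g^{\,n}r\,dm ,
\]
and $M$ and the $E_n$ commute with $T$. If $M=I$, the bound $\norm{g(T)}\le2$ follows from \cite[Lemma~1]{LS}. This is the situation in one variable. There $T=\varphi^{-1}(A)$ for a Riemann map $\varphi$ onto a smooth convex domain containing $\overline{W(A)}$, and $r(\zeta)=\zeta\varphi'(\zeta)(\varphi(\zeta)-A)^{-1}$ is the kernel of the double-layer potential. In several variables $M$ is in general not self-adjoint, and not a function of $T$. The hypothesis \eqref{eq:hyp} is then lost if we divide by it.
\end{remark}

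\section{Flat functions of commuting operators}\label{sec:main}

\subsection{The space of level hyperplanes}
We show that every bounded flat function on a convex domain is a function of the root of an equation that is affine in $z$. For the facts on Riemann surfaces that we use, see \cite[Sections~23, 27 and~30]{Fo81}.

\begin{proposition}\label{prop:unif}
Let $f$ be bounded, nonconstant and flat on a convex domain $\Om\subseteq\C^d$. There are a holomorphic surjection $F:\Om\to\D$ and holomorphic functions $g,a_0,\dots,a_d$ on $\D$ such that $f=g\circ F$ and
\begin{equation}\label{eq:factor}
\ell(\zeta,z):=a_0(\zeta)+\sum_{j=1}^da_j(\zeta)z_j=\big(\zeta-F(z)\big)\,e(\zeta,z)\qquad(\zeta\in\D,\ z\in\Om),
\end{equation}
where $e$ is holomorphic and has no zeros on $\D\times\Om$.
\end{proposition}

\begin{proof}
Let $R$ be the set of level hyperplanes of $f$, with the quotient topology given by the map $\Lambda:\Om\to R$ of Lemma~\ref{lem:level}(c). It is connected. The inclusion $R\to\PP^d$ is continuous, so $R$ is Hausdorff.

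\emph{Charts.} Call an affine map $\tau:\D\to\Om$, $\tau(t)=p+tv$, a \emph{transversal} if none of the hyperplanes $\Lambda(\tau(t))$ is parallel to $v$. By the continuity of $\Lambda$, every $p\in\Om$ is the center of a transversal. Let $U_\tau$ be the set of $z\in\Om$ for which $\Lambda(z)$ is not parallel to $v$ and meets the line $p+\C v$ at a point $p+t_\tau(z)v$ with $|t_\tau(z)|<1$. Since $\Lambda$ is holomorphic, $U_\tau$ is open and $t_\tau:U_\tau\to\D$ is holomorphic. By the uniqueness in Lemma~\ref{lem:level}(c),
\[
U_\tau=\Lambda^{-1}\big(\Lambda(\tau(\D))\big),\qquad\Lambda\circ\tau\circ t_\tau=\Lambda\ \text{ on }U_\tau,\qquad t_\tau\circ\tau=\mathrm{id}.
\]
So $\Lambda\circ\tau$ is a homeomorphism of $\D$ onto an open subset of $R$, and its inverse is induced by $t_\tau$. The transition maps $t_{\tau'}\circ\tau$ are holomorphic. Thus $R$ is a Riemann surface, $\Lambda:\Om\to R$ is holomorphic, and the transversals give local holomorphic sections of $\Lambda$. Composing with these sections, we see that $f$ induces a holomorphic function on $R$ and that the inclusion $R\to\PP^d$ is holomorphic.

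\emph{Uniformization.} The fibers of $\Lambda$ are the convex sets $L\cap\Om$, $L\in R$. So a partition of unity on $R$ joins local sections into a continuous section $R\to\Om$. Hence $R$ is homeomorphic to a retract of $\Om$, and is simply connected. It carries a bounded nonconstant holomorphic function, so it is conformally equivalent to $\D$. We identify $R$ with $\D$, write $F$ for $\Lambda$, and let $g$ be the function induced by $f$.

\emph{The equation.} Holomorphic line bundles on $\D$ are trivial. So the map $\D\to\PP^d$ has the form $[a_0:\dots:a_d]$ with holomorphic $a_j$, and $(a_1,\dots,a_d)$ has no zeros. For $z\in\Om$, we have $\ell(\zeta,z)=0$ if and only if $z$ lies on the level hyperplane $\zeta$, that is, $F(z)=\zeta$. Therefore \eqref{eq:factor} holds with the holomorphic function
\[
e(\zeta,z)=\int_0^1(\partial_\zeta\ell)\big(F(z)+t(\zeta-F(z)),z\big)\,dt ,
\]
and $e(\zeta,z)\ne0$ if $\zeta\ne F(z)$. If $\zeta=F(z)$, differentiating \eqref{eq:factor} in $z_j$ gives $a_j(\zeta)=-e(\zeta,z)\,\partial_jF(z)$ for $1\le j\le d$. So $e(\zeta,z)\ne0$ in this case too.
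\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{thm:main}
Let $A$ be a commuting $d$-tuple in $\B(H)$, and let $f$ be flat near $\Sigma(A)$, with $|f|\le1$ on $W(A)$. Then
\begin{equation}\label{eq:main}
\sum_{n\ge0}\gamma^{2n}\norm{f(A)^nx}^2\le\frac{\norm x^2}{1-\gamma}\qquad(0<\gamma<1,\ x\in H),
\end{equation}
and $\norm{f(A)}\le2$. For every $f$ that is flat near $\Sigma(A)$, the set $\overline{f(W(A))}$ is $2$-spectral for $f(A)$.
\end{theorem}

\begin{proof}
Write $\Sigma=\Sigma(A)$. By Lemma~\ref{lem:hull}, $|f|\le1$ on $\Sigma$. It is enough to prove \eqref{eq:main} for $tf$, $0<t<1$. So we may assume that $f$ is flat, with $|f|<1$, on a convex domain $\Om\supset\Sigma$. We may also assume that $f$ is nonconstant. Take $F$, $g$, $\ell$ and $e$ from Proposition~\ref{prop:unif}; then $|g|<1$ on $\D$. Fix $s$ with $\max_\Sigma|F|<s<1$.

For $\zeta\in\T$, the set
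\[
C_\zeta=\{\bar\zeta\,\ell(s\zeta,z):z\in\Sigma\}
\]
is compact and convex, because $\ell$ is affine in $z$. By \eqref{eq:factor}, it does not contain $0$. So there are numbers $c$ with $\Rp(cw)>0$ for all $w\in C_\zeta$. They form a convex set, and each of them also serves for all nearby $\zeta$. A partition of unity gives a continuous $c:\T\to\C\setminus\{0\}$ with
\begin{equation}\label{eq:phase}
\Rp\big[c(\zeta)\,\bar\zeta\,\ell(s\zeta,z)\big]>0\qquad(\zeta\in\T,\ z\in\Sigma).
\end{equation}
For fixed $z\in\Sigma$, the function
\[
\bar\zeta\,\ell(s\zeta,z)=s\,e(s\zeta,z)\big(1-\bar\zeta F(z)/s\big)
\]
has winding number $0$ on $\T$. By \eqref{eq:phase}, so does $c$. Hence $c=|c|e^{i\vartheta}$ with $\vartheta:\T\to\RR$ continuous. Choose a polynomial $q$ such that $\Ip q$ is uniformly close to $\vartheta$ on $\T$. If the approximation is good enough, then, by compactness, there is $\delta>0$ with
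\[
\Rp\big[\exp(q(\zeta))\,\bar\zeta\,\ell(s\zeta,z)\big]\ge\delta\qquad(\zeta\in\T,\ z\in\Sigma).
\]
The function in brackets is affine in $z$, and $W(A)\subseteq\Sigma$. Therefore
\begin{equation}\label{eq:accretive}
\Rp\big[\exp(q(\zeta))\,\bar\zeta\,\ell(s\zeta,A)\big]\ge\delta I\qquad(\zeta\in\T).
\end{equation}

Now put
\[
T=F(A)/s,\qquad\psi(\zeta)=s\exp(q(\zeta))\,e(s\zeta,A).
\]
Then $\sigma(T)\subset\D$. The function $\psi$ is holomorphic for $|\zeta|<1/s$, by the continuity of the calculus. Its values commute with $T$, and they are invertible because $e$ has no zeros. By \eqref{eq:factor}, the operator in brackets in \eqref{eq:accretive} is $\psi(\zeta)(I-\bar\zeta T)$. So Theorem~\ref{thm:engine} applies to $T$ and to the function $\zeta\mapsto g(s\zeta)$. Since $g(sT)=g(F(A))=f(A)$, it gives \eqref{eq:main} and $\norm{f(A)}\le2$.

By scaling, $\norm{f(A)}\le2\sup_{W(A)}|f|$ for every $f$ that is flat near $\Sigma$. For such $f$, the set $S=\overline{f(W(A))}=f(\Sigma)$ contains $\sigma(f(A))$. If $h$ is rational without poles in $S$, then $h\circ f$ is flat near $\Sigma$, and so $\norm{h(f(A))}\le2\max_S|h|$.
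\end{proof}

\begin{remark}\label{rem:sharp}
Let $f$ be nonconstant, and choose $p$ and $v$ with $df_p(v)=1$. Let $N=\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$ and $A_j=p_jI+\epsilon v_jN$. Then $W(A)=\{p+\epsilon tv:|t|\le\frac12\}$. The function $f-f(p)$ takes the value $\epsilon N$ at $A$, and its supremum on $W(A)$ is $\epsilon/2+O(\epsilon^2)$. So the constant $2$ is optimal.
\end{remark}

\section{Curved level sets}\label{sec:converse}

Near a point where its level set is curved, a function can be rescaled to $z-w^2$. We first treat this model. The matrices below are adjoints of multiplication operators on the Drury--Arveson space \cite{Dr78,Ar98}, in its realization on the Siegel domain, restricted to finite spans of kernel functions.

\begin{lemma}\label{lem:model}
For every $K<\infty$ there are commuting matrices $Z,U$ with $\Rp Z\ge U^*U$ and $\norm{\exp(U^2-Z)}>K$.
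\end{lemma}

\begin{proof}
Let $(\tau_j,s_j)$, $1\le j\le n$, be distinct points of $\RR^2$. Put $\lambda_j=1+i\tau_j$ and
\[
G_{jk}=\frac1{\bar\lambda_j+\lambda_k+(s_j-s_k)^2}=\int_0^\infty\overline{e^{-t\lambda_j}}\,e^{-t\lambda_k}\,e^{-t(s_j-s_k)^2}\,dt .
\]
The matrix $G$ is positive definite, because the Gaussian kernel is strictly positive definite and distinct exponentials are linearly independent. Give $\C^n$ the inner product with $\ip{e_j}{e_k}=G_{jk}$, and define
\[
Ze_j=(\lambda_j+s_j^2)\,e_j,\qquad Ue_j=s_je_j .
\]
For $x=\sum_jc_je_j$,
\[
2\Rp\ip x{Zx}-2\norm{Ux}^2=\sum_{j,k}\bar c_jc_kG_{jk}\big(\bar\lambda_j+\lambda_k+(s_j-s_k)^2\big)=\Big|\sum_jc_j\Big|^2 .
\]
So $\Rp Z\ge U^*U$. Also, $\exp(U^2-Z)e_j=e^{-\lambda_j}e_j$.

Suppose that $\norm{\exp(U^2-Z)}\le K$ for every choice of the points. Then
\[
\big((\tau,s),(\tau',s')\big)\longmapsto\frac{K^2-e^{-\mu}}{\mu+(s-s')^2},\qquad\mu=2+i(\tau'-\tau),
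\]
is a positive semidefinite kernel on $\RR^2$. Integrate it over $s,s'\in[0,L]$, divide by $L$, and let $L\to\infty$. Since $\int_\RR(\mu+s^2)^{-1}ds=\pi\mu^{-1/2}$, we find that $(K^2-e^{-\mu})\mu^{-1/2}$ is a positive semidefinite kernel in $(\tau,\tau')$. But
\[
(K^2-e^{-\mu})\,\mu^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty e^{-i(\tau'-\tau)t}\,k(t)\,dt,\qquad k(t)=e^{-2t}\Big(\frac{K^2}{\sqrt t}-\frac{\mathbf 1_{(1,\infty)}(t)}{\sqrt{|t-1|}}\Big),
\]
and $k$ is integrable. By Bochner's theorem and the uniqueness of the Fourier transform, $k\ge0$ almost everywhere. This is false just to the right of $t=1$.
\end{proof}

\begin{theorem}\label{thm:converse}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~B are equivalent.
\end{theorem}

\begin{proof}
Powers of a flat function are flat, so (i) implies (ii), by Theorem~\ref{thm:main}. Clearly (ii) implies (iii).

Assume (iii), and suppose that $f$ is not flat. Apply Lemma~\ref{lem:level}(b) to a ball on which $f$ is not flat. It gives $p$ and $v$ with $df_p\ne0$, $df_p(v)=0$ and $d^2f_p(v,v)\ne0$. The set of points $p$ at which such a $v$ exists is open, so we may assume that $f(p)\ne0$. Near $p$ let $h=-\log(f/f(p))$, with $h(p)=0$. Then $dh_p(v)=0$ and $d^2h_p(v,v)\ne0$. Rescale $v$ so that $d^2h_p(v,v)=-2$, and choose $u$ with $dh_p(u)=1$. Put
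\[
\iota_n(z,w)=p+\frac zn\,u+\frac w{\sqrt n}\,v\qquad\big((z,w)\in\C^2\big).
\]
By Taylor's formula, $n\,h(\iota_n(z,w))\to z-w^2$. Hence
\[
g_n:=\Big(\frac{f\circ\iota_n}{f(p)}\Big)^n\longrightarrow e^{w^2-z}
\]
uniformly on bounded subsets of $\C^2$, on each of which $g_n$ is defined for large $n$.

Let $Z,U$ be as in Lemma~\ref{lem:model}, for the constant $K$ of (iii). The tuple $A^{(n)}=\iota_n(Z,U)$ commutes, and $\Sigma(A^{(n)})=\iota_n(\Sigma(Z,U))$ lies in $\Om$ for large $n$. So (iii) gives $\norm{g_n(Z,U)}\le K\max_{\Sigma(Z,U)}|g_n|$, and in the limit
\[
\norm{\exp(U^2-Z)}\le K\max_{\Sigma(Z,U)}\big|e^{w^2-z}\big| .
\]
For a unit vector $x$ we have $\Rp\ip x{Zx}\ge\norm{Ux}^2\ge|\ip x{Ux}|^2$. So $\Sigma(Z,U)$ lies in the closed convex set $\{\Rp z\ge|w|^2\}$, on which $|e^{w^2-z}|\le1$. This contradicts the choice of $Z$ and $U$.
\end{proof}

\begin{remark}
A unital algebra of flat functions is one-dimensional, in the sense that $df\wedge dg=0$ for any two of its members. Otherwise there are $p$ and $v$ with $df_p\ne0$, $df_p(v)=0$ and $dg_p(v)\ne0$. Then $f+(g-g(p))^2$ has the same differential as $f$ at $p$, and its second differential on $(v,v)$ is $2\,dg_p(v)^2\ne0$. By Lemma~\ref{lem:level}(b), it is not flat.
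\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Complex geodesics}
We use Lempert's theorem \cite{Le81,Le82} in the following form; see \cite[Theorem~2.7 and Corollary~2.8]{Zi}, and \cite{Zw} for more on these left inverses. \emph{If $p\ne q$ are points of a bounded convex domain $\Om\subset\C^d$, there are holomorphic maps $\varphi_0:\D\to\Om$ and $F_0:\Om\to\D$ such that $p,q\in\varphi_0(\D)$, $F_0\circ\varphi_0=\mathrm{id}$, and each fiber of $F_0$ is the intersection of $\Om$ with a hyperplane.} Such an $F_0$ is flat, and the Poincar\'e distance of $F_0(p)$ and $F_0(q)$ equals the Carath\'eodory distance of $p$ and $q$.

\begin{corollary}\label{cor:lempert}
Every complex geodesic $\varphi$ of a bounded convex domain $\Om$ has a flat left inverse $F$, and any such $F$ has the properties stated in Theorem~C.
\end{corollary}

\begin{proof}
Take $F_0$ as above, for $p=\varphi(0)$ and $q=\varphi(\frac12)$. Then $F_0\circ\varphi$ preserves the distance of $0$ and $\frac12$, so it is an automorphism of $\D$, by the Schwarz--Pick lemma. Hence $F=(F_0\circ\varphi)^{-1}\circ F_0$ is a flat left inverse of $\varphi$.

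If $\overline{W(A)}\subset\Om$, then $\Sigma(A)\subset\Om$, and Theorem~\ref{thm:main} applies to $g\circ F$. For $A=\varphi(T)$, approximating $F$ by polynomials gives $F(A)=(F\circ\varphi)(T)=T$.
\end{proof}

\subsection{Pencils}

\begin{corollary}\label{cor:pencil}
Let $B$ commute with $T$, and let $0\notin\overline{W(B)}$. Then $\overline{W_B(T)}$ is a $2$-spectral set for $T$.
\end{corollary}

\begin{proof}
For the commuting pair $A=(BT,B)$, the set $\Sigma(A)$ lies in $\C\times\overline{W(B)}$. So $f(z)=z_1/z_2$ is flat near $\Sigma(A)$. We have $f(A)=T$ and $f(W(A))=W_B(T)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The sets $W_B(T)$ need not be convex. For $T=\mathrm{diag}(0,1)$ and $B=\mathrm{diag}(1,i)$, we get a circular arc from $0$ to $1$. The hypothesis that $B$ commutes with $T$ cannot be dropped. For $T=N$ and $B=\mathrm{diag}(1,t^2)$, $t>0$, the set $W_B(T)$ is the disk $\{|\zeta|\le1/(2t)\}$, while $\norm T=1$.

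Taking $T=B^{-1}C$ and the functions $\zeta^n$ gives a domination principle: if $B$ and $C$ commute, $0\notin\overline{W(B)}$, and $|\ip x{Cx}|\le|\ip x{Bx}|$ for all $x$, then
\[
\norm{C^nx}\le2\norm{B^nx}\qquad(n\ge1,\ x\in H).
\]
For instance, consider the implicit--explicit Euler scheme
\[
(I-\tau A_2)u_{n+1}=(I+\tau A_1)u_n
\]
with commuting $A_1,A_2$, where $\tau>0$ and $\Rp A_2\le0$. If $W(A_1,A_2)$ lies in the scalar stability region $\{|1+\tau z_1|\le|1-\tau z_2|\}$, then $\norm{u_n}\le2\norm{u_0}$ for all $n$.

\subsection{Operator polynomials}

\begin{corollary}\label{cor:poly}
Under the hypotheses of Theorem~D\textup{(b)}, there is an operator $T$ in the closed unital algebra generated by $A_0,\dots,A_m$ such that $\sum_jA_jT^j=0$ and the closure of $\{p(x):\norm x=1\}$ is a $2$-spectral set for $T$.
\end{corollary}

\begin{proof}
Let $A=(A_0,\dots,A_m)$ and $\ell(\zeta,z)=\sum_jz_j\zeta^j$. For $\zeta\in\partial G$, the set $\ell(\zeta,\Sigma(A))=\overline{W(L(\zeta))}$ does not contain $0$. By compactness, $\ell$ has no zeros on $\partial G\times\Om$ for some convex domain $\Om\supset\Sigma(A)$. By the argument principle, the number of zeros of $\ell(\cdot,z)$ in $G$ is constant on $\Om$, and it equals $1$ on $W(A)$. The zero is
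\[
F(z)=\frac1{2\pi i}\int_{\partial G}\zeta\,\frac{\partial_\zeta\ell(\zeta,z)}{\ell(\zeta,z)}\,d\zeta ,
\]
a holomorphic function of $z\in\Om$. It is flat, since for $\zeta\in G$ it equals $\zeta$ exactly on the part of the hyperplane $\{\ell(\zeta,\cdot)=0\}$ that lies in $\Om$. Put $T=F(A)$. The identity $\ell(F(z),z)=0$ gives $\sum_jA_jT^j=0$. Since $F(W(A))=\{p(x):\norm x=1\}$, Theorem~\ref{thm:main} finishes the proof.
\end{proof}

As an example, let $\Phi$ be a polynomial with commuting operator coefficients such that $\overline{W(\Phi(\zeta))}\subset\D$ for $\zeta\in\T$. By Rouch\'e's theorem, Corollary~\ref{cor:poly} applies to $L(\zeta)=\zeta I-\Phi(\zeta)$ and $G=\D$. So $\Phi$ has a fixed point $T=\Phi(T)$ with $\norm{g(T)}\le2\sup_\D|g|$ for all bounded holomorphic $g$.

Similarly, let $A$ and $B$ commute, with $\overline{W(A+B^*)}\subset\D$, and let $L(\zeta)=\zeta I-A-\zeta^2B$. On $\T$ we have $\Rp[\bar\zeta L(\zeta)]=I-\Rp[\bar\zeta(A+B^*)]\ge\delta I$ for some $\delta>0$, so the hypotheses of Corollary~\ref{cor:poly} hold with $G=\D$. The resulting solution of $T=A+BT^2$ is
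\[
T=F(A,B),\qquad F(z_1,z_2)=\frac{2z_1}{1+\sqrt{1-4z_1z_2}},
\]
and the closed unit disk is a $2$-spectral set for it. For $B=0$ this is the bound of Okubo and Ando \cite{OA}.

\end{document}
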